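\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label=(\roman{*}), ref=\roman{*}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\iten}{\ensuremath{\widehat{\otimes}_\varepsilon}}
\newcommand{\pten}{\ensuremath{\widehat{\otimes}_\pi}}
\newcommand{\eps}{\varepsilon}

\title[Octahedral norms and the approximation property]{Octahedral norms, $L$-embedded spaces and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langemets, Lima and Rueda Zoca proved that $X\pten Y$ has an octahedral norm if $X$ is a non-reflexive $L$-embedded space and $X^{**}$ or $Y$ has the metric approximation property. We weaken this hypothesis and prove two converses. A uniformly convex space $Y$ satisfies the conclusion for all such $X$ if, and only if, it has the metric approximation property. An arbitrary space $Y$ satisfies it in every equivalent norm, for all such $X$ with the Radon--Nikod\'ym property, if, and only if, $Y^*$ has the approximation property. We also construct a separable $L$-embedded space $X$ with the Daugavet property such that the norm of $X\pten X$ has a point of Fr\'echet differentiability.
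\end{abstract}

\maketitle

\section{Introduction}

Following Godefroy \cite{god}, one calls the norm of a Banach space $X$ \emph{octahedral} when each finite-dimensional subspace $E$ and each $\eps>0$ admit a unit vector $v\in X$ with
\[
\|x+tv\|\ge(1-\eps)(\|x\|+|t|)\qquad(x\in E,\ t\in\mathbb R).
\]
Such a norm is nowhere Fr\'echet differentiable. Spaces with the Daugavet property and non-reflexive $L$-embedded spaces are two large classes of examples.

Whether octahedrality passes to projective tensor products was asked in \cite[Question~4.4]{llr0}. Langemets, Lima and Rueda Zoca showed in \cite[Theorem~4.3]{llr} that $X\pten Y$ is octahedral for every non-reflexive $L$-embedded space $X$, provided that $X^{**}$ or $Y$ has the metric approximation property (MAP). The MAP reappears as a hypothesis in the later versions of this theorem for the Daugavet property (\cite{rz}, \cite[Theorem~4.2]{lr}) and for the weak operator Daugavet property \cite[Theorem~3.1]{djr}. For semifinite noncommutative $L_1$-spaces it is known to be superfluous \cite{qll}.

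In the negative direction, Hamad \cite{ham2} recently constructed a space with the Daugavet property whose projective tensor square has a point of Fr\'echet differentiability. That space has the MAP by construction, so by \cite[Theorem~4.3]{llr} it is not $L$-embedded. To our knowledge it has not been decided whether \cite[Theorem~4.3]{llr} needs an approximation hypothesis at all.

We show here that it does, and that the conclusion of that theorem in fact characterises approximation properties. Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:construction} we attach to each separable reflexive space $R$ an $L$-embedded space whose unit ball is generated by copies of the unit ball of $R$, any two of the embeddings differing by a finite rank operator.

Section~\ref{sec:ap} starts with Theorem~\ref{thm:sufficient}, which extends \cite[Theorem~4.3]{llr}. In particular, if $X$ has the Radon--Nikod\'ym property (RNP), then the weak MAP of $Y$ is enough. Two converses follow. Theorem~\ref{thm:isometric} concerns a class of reflexive spaces $Y$ which includes the uniformly convex and the uniformly smooth ones. For these, $X\pten Y$ is octahedral for all non-reflexive $L$-embedded $X$ exactly when $Y$ has the MAP. Theorem~\ref{thm:isomorphic} makes no assumption on $Y$. It says that $Y^*$ has the approximation property exactly when $X\pten Y$ is octahedral for all equivalent norms on $Y$ and all non-reflexive $L$-embedded $X$ with the RNP.

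In Section~\ref{sec:square} we show that it does not help to assume that both factors are $L$-embedded. Theorem~\ref{thm:square} gives an $L$-embedded space $X$ with the Daugavet property such that $X\pten X$ has a point of Fr\'echet differentiability. This strengthens the projective part of Hamad's theorem, by a different method.

\section{Notation and preliminaries}\label{sec:prelim}

Banach spaces are real and non-zero. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of $X$, and $L(X,Y)$ and $F(X,Y)$ for the bounded and the finite rank operators. A \emph{contraction} is an operator of norm at most one. The dual of $X\pten Y$ is identified with $L(X,Y^*)$, with $L(Y,X^*)$, or with the bounded bilinear forms on $X\times Y$, as convenient.

A space $X$ is \emph{$L$-embedded} if $X^{**}=X\oplus_1Z$ for some subspace $Z$; see \cite{hww}. We use the following three criteria.
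\begin{itemize}
\item $X$ is octahedral if, and only if, for all $x_1,\dots,x_n\in S_X$ and $\eps>0$ some $v\in S_X$ satisfies $\|x_i+v\|>2-\eps$ for all $i$ \cite{hlp}.
\item $X$ has the Daugavet property if, and only if, for all $x\in S_X$ and $\eps>0$ every slice of $B_X$ contains a $v$ with $\|x+v\|>2-\eps$ \cite{kssw}.
\item The norm is Fr\'echet differentiable at $x\in S_X$ if, and only if, every sequence $(x_n^*)$ in $B_{X^*}$ with $x_n^*(x)\to1$ converges in norm (\v Smulyan's lemma, see \cite{dgz}).
\end{itemize}

A space $Y$ is \emph{locally uniformly non-square} if
\[
\sup_{y\in S_Y}\min\{\|y_0+y\|,\|y_0-y\|\}<2\qquad\text{for every }y_0\in S_Y.
\]
This holds for locally uniformly rotund (LUR) norms and for Fr\'echet smooth norms. Every separable space has an equivalent LUR norm \cite{dgz}.

The space $Y$ has the \emph{approximation property} (AP) if some net $(S_\alpha)$ in $F(Y,Y)$ tends to the identity uniformly on compact sets. It has the MAP if the $S_\alpha$ can be taken to be contractions. It has the \emph{weak MAP} of Lima and Oja \cite{lo} if, for every weakly compact operator $U$ defined on $Y$, the net can be chosen with $\limsup\|US_\alpha\|\le\|U\|$. We need the following known facts.
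\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} If $E$ fails the AP, then there are null sequences $(x_i)$ in $E$ and $(x_i^*)$ in $E^*$, and $(\lambda_i)\in\ell_1$, such that $\sum_i\lambda_ix_i^*(x)x_i=0$ for all $x\in E$ and $\sum_i\lambda_ix_i^*(x_i)=1$ \cite[Theorem~1.e.4]{lt}.
\item\label{A2} The AP and the MAP pass from $Y^*$ to $Y$. A dual space with the RNP and the AP has the MAP \cite[Chapter~VIII]{du}.
\item\label{A3} If $X$ has the RNP and is the range of a contractive projection on $X^{**}$, then every integral operator into $X$ is nuclear, and its integral and nuclear norms agree \cite[Sections~VI.4 and VIII.2]{du}.
\item\label{A4} $Y^*$ has the AP if, and only if, $Y$ has the weak MAP in every equivalent norm \cite[Theorem~4.2]{lo}.
\end{enumerate}

We call a space $R$ \emph{admissible} if it is separable, reflexive and smooth, and
\begin{equation}\label{eq:upper}
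\limsup_n\|a+u_n\|^3\le\|a\|^3+\limsup_n\|u_n\|^3
\end{equation}
for every $a\in R$ and every weakly null sequence $(u_n)$ in $R$. Closed subspaces of admissible spaces are admissible. The next lemma is a variant of the factorisations of compact operators due to Johnson \cite{joh} and Figiel \cite{fig}.

\begin{lemma}\label{lem:lift}
Let $(x_i)$ be a null sequence, not identically zero, in a Banach space $E$. Then there are an admissible space $R$, an injective operator $J\colon R\to E$ and vectors $r_i\in B_R$ with $Jr_i=x_i$ for all $i$.
\end{lemma}

\begin{proof}
Split $\mathbb N$ into finite intervals $I_n$ with $\sum_n\max_{i\in I_n}\|x_i\|<\infty$. Give $\mathbb R^{I_n}$ a strictly convex norm lying between $\|\cdot\|_\infty$ and $2\|\cdot\|_\infty$, and let $G$ be the $\ell_{3/2}$-sum of these spaces. Define $V\colon E^*\to G$ by $Vx^*=(x^*(x_i))_i$. Let $W$ be the closure of the range of $V$ and put $R=W^*$. Since $W$ is separable, reflexive and strictly convex, $R$ is separable, reflexive and smooth.

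An element $r\in R$ has a norm-preserving extension $(t_i)\in G^*$, and $\sum_{i\in I_n}|t_i|\le2\|r\|$ for each $n$. So $Jr=\sum_it_ix_i$ converges in $E$ and satisfies $x^*(Jr)=r(Vx^*)$ for all $x^*\in E^*$. Thus $J$ is a well defined injective operator. For $r_i$ take the restriction to $W$ of the $i$th coordinate functional.

To check \eqref{eq:upper}, choose $w_n\in S_W$ norming $a+u_n$. Passing to a subsequence, we may assume that $\|a+u_n\|$ tends to its upper limit, that $w_n\to w$ weakly and that $\|w_n-w\|\to\gamma$. The summands of $G$ are finite-dimensional, so $\|w\|^{3/2}+\gamma^{3/2}=1$. Now
\[
\|a+u_n\|=a(w)+u_n(w_n-w)+o(1),
\]
and H\"older's inequality gives \eqref{eq:upper}.
\end{proof}

Let $(\Omega,\mu)$ be a probability space and let $R$ be reflexive, so that $L_1(\mu,R)^*=L_\infty(\mu,R^*)$. A functional $\xi\in L_1(\mu,R)^{**}$ is \emph{singular} if there are sets $C$ of arbitrarily small measure such that $\xi(g)=\xi(\chi_Cg)$ for all $g$. The singular functionals form a linear subspace $\mathcal S$. The following vector-valued form of the Yosida--Hewitt theorem is well known; we give the short proof.

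\begin{lemma}\label{lem:yh}
$L_1(\mu,R)^{**}=L_1(\mu,R)\oplus_1\mathcal S$.
\end{lemma}

\begin{proof}
Let $f\in L_1(\mu,R)$ and $\xi\in\mathcal S$. Testing on functions $\chi_{\Omega\setminus C}g_1+\chi_Cg_2$, with $C$ as above, gives $\|f+\xi\|=\|f\|+\|\xi\|$.

Now let $\xi$ be arbitrary and put $\nu(C)=\sup\{\xi(\chi_Cg):\|g\|_\infty\le1\}$. This is a positive finitely additive measure which vanishes on $\mu$-null sets. By \cite{yh} there are a countably additive measure $\nu_c\ll\mu$ and decreasing sets $C_m$, with $\mu(C_m)\to0$, such that $\nu=\nu_c$ on the subsets of each $\Omega\setminus C_m$.

Put $\xi_m(g)=\xi(\chi_{\Omega\setminus C_m}g)$. Splitting $\Omega\setminus C_m$ according to the size of $\|g\|$, we get $|\xi_m(g)|\le\int\|g\|\,d\nu_c$. As $L_1(\nu_c,R^*)^*=L_\infty(\nu_c,R)$, it follows that $\xi_m\in L_1(\mu,R)$. Moreover $\|\xi_m-\xi_l\|\le\nu_c(C_l)$ for $m\ge l$, so $(\xi_m)$ converges to some $f\in L_1(\mu,R)$. The functional $\xi-f$ vanishes on all functions supported outside $C_l$, for every $l$. Hence it is singular.
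\end{proof}

\section{A family of $L$-embedded spaces}\label{sec:construction}

From now on $(\Omega,\mu)$ is one of the following two probability spaces, each with a refining sequence $(\mathcal P_n)_{n\ge0}$ of finite partitions.
\begin{itemize}
\item The \emph{continuous case}: $\Omega=[0,1)$ with Lebesgue measure, and $\mathcal P_n$ consists of the dyadic intervals of length $2^{-n}$.
\item The \emph{atomic case}: $\Omega=\{1,2,\dots\}$ with $\mu(\{m\})=2^{-m}$, and $\mathcal P_n$ consists of $\{1\},\dots,\{n\}$ and $\{m:m>n\}$.
\end{itemize}
Put $\mathcal D=\bigcup_n\mathcal P_n$. Let $V_n\subset L_1(\mu)$ be the finite-dimensional space of functions of mean zero which are constant on each member of $\mathcal P_n$.

Given a separable reflexive space $R$, fix finite-dimensional subspaces $F_0\subset F_1\subset\cdots$ of $R^*$ with dense union. Define
\begin{gather*}
N=\{f\in L_1(\mu,R): w\circ f\in V_n\text{ for all }n\text{ and all }w\in F_n\},\\
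X_\mu(R)=L_1(\mu,R)/N,
\end{gather*}
and let $q$ be the quotient map. Every $f\in N$ has integral zero. We therefore have contractions $\sigma\colon X_\mu(R)\to R$ and $j_D\colon R\to X_\mu(R)$, $D\in\mathcal D$, given by
\[
\sigma(qf)=\int f\,d\mu,\qquad j_Dr=q\Big(\frac{\chi_D}{\mu(D)}\,r\Big).
\]
The subspace $N$ is closed under convergence in measure. Dividing by such a subspace is a classical way of producing $L$-embedded spaces; see \cite[Chapter~IV]{hww}.

\begin{proposition}\label{prop:space}
The space $X=X_\mu(R)$ is separable and has the following properties.
\begin{enumerate}
\item\label{X1} $\sigma j_D$ is the identity of $R$ for every $D\in\mathcal D$.
\item\label{X2} $j_D-j_\Omega$ has finite rank for every $D\in\mathcal D$.
\item\label{X3} $B_X$ is the closed convex hull of $\bigcup_{D\in\mathcal D}j_D(S_R)$.
\item\label{X4} $X$ is $L$-embedded and non-reflexive.
\item\label{X5} In the continuous case $X$ has the Daugavet property. In the atomic case $X$ is a dual space, and so has the RNP.
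\end{enumerate}
\end{proposition}

\begin{proof}
Separability and (\ref{X1}) are clear.

(\ref{X2}). Let $D\in\mathcal P_n$, let $r\in R$ be annihilated by $F_n$, and put $f=(\mu(D)^{-1}\chi_D-1)r$. For $w\in F_m$ we have $w\circ f=0$ if $m\le n$, and $w\circ f\in V_n\subset V_m$ if $m>n$. Hence $f\in N$. So $j_D-j_\Omega$ vanishes on a subspace of finite codimension.

(\ref{X3}). The functions which are constant on the members of some $\mathcal P_n$ are dense in $L_1(\mu,R)$. Those of norm at most one are convex combinations of functions $\mu(D)^{-1}\chi_Dr$ with $r\in S_R$.

(\ref{X4}). Let $\xi\in N^{\perp\perp}$ and write $\xi=f+\xi_s$ as in Lemma~\ref{lem:yh}. Fix $w\in F_n$. If $\psi\in L_\infty(\mu)$ annihilates $V_n$, then $\psi w\in N^\perp$. So the functional $\psi\mapsto\xi(\psi w)$ is an element $v$ of $V_n^{\perp\perp}=V_n$. The integrable function $v-w\circ f$ represents the singular functional $\psi\mapsto\xi_s(\psi w)$, and is therefore zero. This shows that $f\in N$. Consequently $N^{\perp\perp}=N\oplus_1(N^{\perp\perp}\cap\mathcal S)$, and
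\[
X^{**}=L_1(\mu,R)^{**}/N^{\perp\perp}=X\oplus_1q^{**}(\mathcal S).
\]

Now let $r\in S_R$ and let $D_m\in\mathcal D$ satisfy $\sum_m\mu(D_m)<\infty$. Take a weak$^*$ cluster point $\xi$ of the functions $\mu(D_m)^{-1}\chi_{D_m}r$. It is concentrated on each set $\bigcup_{l\ge m}D_l$, so it is singular. The element $u=q^{**}\xi$ has norm one, because $\sigma^{**}u=r$. Hence $X$ is not reflexive. By weak$^*$ lower semicontinuity of the norm we also get
\begin{equation}\label{eq:far}
\limsup_m\|x+j_{D_m}r\|\ge\|x+u\|=\|x\|+1\qquad(x\in X).
\end{equation}

(\ref{X5}). By (\ref{X3}), every slice of $B_X$ contains some $j_Dr$ with $r\in S_R$. In the continuous case, $j_Dr$ is the midpoint of the two vectors corresponding to the halves of $D$. So the slice contains vectors $j_{D_m}r$ with $\mu(D_m)=2^{-m}\mu(D)$, and \eqref{eq:far} gives the Daugavet property.

In the atomic case, $L_1(\mu,R)$ is isometric to $\ell_1(R)=c_0(R^*)^*$. The maps $f\mapsto w\circ f$ are weak$^*$ continuous into $L_1(\mu)=c_0^*$, and the spaces $V_n$ are weak$^*$ closed. So $N$ is weak$^*$ closed and $X$ is a dual space.
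\end{proof}

\section{Octahedrality and approximation properties}\label{sec:ap}

We begin with sufficient conditions. By (\ref{A2}), the next theorem contains \cite[Theorem~4.3]{llr}. The way in which an operator is extended across the $L$-decomposition comes from that paper. The first step, in case (ii), is a form of Grothendieck's argument for (\ref{A2}); compare \cite{lo,oja}.

\begin{theorem}\label{thm:sufficient}
Let $X$ be a non-reflexive $L$-embedded space and let $Y$ be a Banach space. The norm of $X\pten Y$ is octahedral in each of the following cases:
\begin{enumerate}
\item $X$ or $Y$ has the MAP;
\item $X$ has the RNP and $Y$ has the weak MAP.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z\in X\otimes Y$. We first show that
\[
c:=\sup\{\langle T,z\rangle:T\in F(X,Y^*),\ \|T\|\le1\}
\]
equals $\|z\|$. Choose a contraction $T\colon X\to Y^*$ with $\langle T,z\rangle=\|z\|$. In case (i) it is enough to consider $TS_\alpha$ or $S_\alpha^*T$, where $(S_\alpha)$ is given by the MAP.

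In case (ii), note that $c$ is the integral norm of $z$ as an operator from $Y^*$ to $X$. Let $\eps>0$. By (\ref{A3}) this operator can be written as $\sum_iy_i^{**}\otimes x_i$, where $(x_i)$ is a null sequence in $B_X$ and $\sum_i\|y_i^{**}\|<c+\eps$. Then $\langle K,z\rangle=\sum_iy_i^{**}(Kx_i)$ for all $K\in F(X,Y^*)$. Apply the weak MAP to the compact contraction $y\mapsto(Tx_i(y))_i$ from $Y$ to $c_0$. The resulting net satisfies $\limsup_\alpha\sup_i\|S_\alpha^*Tx_i\|\le1$, and so
\[
\|z\|=\lim_\alpha\langle S_\alpha^*T,z\rangle=\lim_\alpha\sum_iy_i^{**}(S_\alpha^*Tx_i)\le c+\eps.
\]

Now write $X^{**}=X\oplus_1Z$, and let $P$ be the projection onto $X$. Fix unit vectors $u\in Z$, $\psi\in X^{***}$, $y_0\in Y$ and $h\in Y^*$ with $\psi(u)=h(y_0)=1$. Fix also a net $(x_\gamma)$ in $S_X$ which converges weak$^*$ to $u$. It suffices to prove that
\begin{equation}\label{eq:goal}
\liminf_\gamma\|z+x_\gamma\otimes y_0\|\ge\|z\|+1
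\end{equation}
for every $z=\sum_{i=1}^na_i\otimes b_i\in X\otimes Y$.

Given $\eps>0$, take a finite rank contraction $T\colon Y\to X^*$ with $\langle T,z\rangle>\|z\|-\eps$. The formula
\[
(\widetilde Ty)(\xi)=(Ty)(P\xi)+h(y)\psi(\xi-P\xi)\qquad(\xi\in X^{**})
\]
defines a finite rank contraction $\widetilde T\colon Y\to X^{***}$. By local reflexivity of $X^*$, there is an operator $L\colon\widetilde T(Y)\to X^*$ of norm at most $1+\eps$ which preserves the values at $u,a_1,\dots,a_n$. Then $S=L\widetilde T$ satisfies
\[
\langle S,z+x_\gamma\otimes y_0\rangle\longrightarrow\langle T,z\rangle+u(Sy_0)>\|z\|+1-\eps.
\]
As $\|S\|\le1+\eps$, this proves \eqref{eq:goal}.
\end{proof}

\begin{rem}
Ma \cite[Corollary~2.3]{ma} has recently constructed a space with the weak MAP which fails even the bounded approximation property. So the assumption on $Y$ in case (ii) is strictly weaker than the MAP.
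\end{rem}

We pass to necessary conditions. Fix one of the two measures $\mu$. We say that $Y$ has \emph{property $(O_\mu)$} if $X_\mu(R)\pten Y$ is octahedral for every separable reflexive space $R$.

\begin{lemma}\label{lem:key}
Let $Y$ have $(O_\mu)$, let $R$ be separable and reflexive, and let $T\colon R\to Y^*$ be a contraction. For every finite-dimensional subspace $E$ of $R\otimes Y$ and every $0<\eps<1$ there are contractions $S,S'\colon R\to Y^*$ and $h\in Y^*$ such that
\begin{enumerate}
\item $\langle S,z\rangle=(1-\eps)\langle T,z\rangle$ for all $z\in E$;
\item $S'-S$ has finite rank;
\item $\|h\|\ge1-\eps$, and $\|S'r\pm h\|\le1+\eps$ for all $r\in B_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $1<p<\infty$, and then $m\in\mathbb N$, so that $2^{1/p}+m^{-1/p}<1+\eps$. Let $\widetilde R=\ell_p^m(R)$, with coordinate embeddings $\iota_a$ and coordinate projections $\rho_a$, $1\le a\le m$. Put $X=X_\mu(\widetilde R)$. The contractions
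\[
\Theta_a=(j_\Omega\iota_a)\otimes I\colon R\pten Y\to X\pten Y
\]
are isometric, since they have the contractive left inverses $(\rho_a\sigma)\otimes I$.

Let $z_1,\dots,z_l$ be an $\eps/2$-net in $S_E$. By octahedrality, the continuous convex function $v\mapsto\sum_{a,i}\|\Theta_az_i+v\|$ has supremum $2ml$ on the unit ball of $X\pten Y$. By Proposition~\ref{prop:space}(\ref{X3}), it exceeds $2ml-\eps/2$ at some $v=j_Ds\otimes y$ with $D\in\mathcal D$, $s\in S_{\widetilde R}$ and $y\in S_Y$. Then $\|\Theta_az+v\|>2-\eps$ for all $a$ and all $z\in S_E$. A norm one functional which norms $\Theta_az+v$ exceeds $1-\eps$ at both summands. Hence
\begin{equation}\label{eq:l1}
\|\Theta_az+tv\|\ge(1-\eps)(\|z\|+|t|)\qquad(z\in E,\ t\in\mathbb R,\ 1\le a\le m).
\end{equation}

Fix $a$ with $\|\rho_as\|\le m^{-1/p}$. For $r\in B_R$ we have
\begin{equation}\label{eq:flat}
\|\iota_ar\pm s\|\le\|\iota_ar\pm(s-\iota_a\rho_as)\|+\|\rho_as\|\le2^{1/p}+m^{-1/p}<1+\eps.
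\end{equation}
By \eqref{eq:l1} and the Hahn--Banach theorem there is a contraction $U\colon X\to Y^*$ with
\[
\langle U,\Theta_az+tv\rangle=(1-\eps)(\langle T,z\rangle+t)\qquad(z\in E,\ t\in\mathbb R).
\]
Put $S=Uj_\Omega\iota_a$, $S'=Uj_D\iota_a$ and $h=Uj_Ds$. Then (i) holds by the choice of $U$, and (ii) by Proposition~\ref{prop:space}(\ref{X2}). Finally, (iii) follows from $h(y)=1-\eps$ and \eqref{eq:flat}.
\end{proof}

Suppose that $Y^*$ fails the AP. By (\ref{A1}) there are a null sequence $(g_i)$ in $Y^*$ and $y_i^{**}\in Y^{**}$ with $\sum_i\|y_i^{**}\|<\infty$ such that
\begin{equation}\label{eq:trace}
\sum_iy_i^{**}(g_i)=1,\qquad\sum_iy_i^{**}(g)g_i=0\quad(g\in Y^*).
\end{equation}
The next lemma shows that, in this situation, finite rank perturbations cannot shorten every vector.

\begin{lemma}\label{lem:fixed}
Assume \eqref{eq:trace}. Let $R$ be reflexive, let $J\colon R\to Y^*$ be injective, and let $(r_i)$ be a bounded sequence with $Jr_i=g_i$. Let $(S_\alpha)$ and $(S'_\alpha)$ be bounded nets in $L(R,Y^*)$ such that each $S'_\alpha-S_\alpha$ has finite rank. Suppose that $A$ is a contraction on $R$ and that
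\[
S_\alpha r\to Jr,\qquad S'_\alpha r\to JAr\qquad\text{weakly, for every }r\in R.
\]
Then $Ar_0=r_0$ for some $r_0\in S_R$.
\end{lemma}

\begin{proof}
Put $\tau(S)=\sum_iy_i^{**}(Sr_i)$ for $S\in L(R,Y^*)$. On bounded sets $\tau$ is continuous for the weak operator topology, and $\tau(J)=1$. As $J$ is injective, $\sum_iy_i^{**}(g)r_i=0$ for all $g\in Y^*$. Hence $\tau$ vanishes on $F(R,Y^*)$.

For $n\ge0$ we therefore have $\tau(S'_\alpha A^n)=\tau(S_\alpha A^n)$, and in the limit $\tau(JA^{n+1})=\tau(JA^n)$. So $\tau(JA^n)=1$ for all $n$. By the mean ergodic theorem for contractions on reflexive spaces, the averages $\frac1n\sum_{l<n}A^l$ converge strongly to a projection $P$ onto the fixed vectors of $A$. Since $\tau(JP)=1$, we have $P\ne0$.
\end{proof}

We can now prove the first converse to Theorem~\ref{thm:sufficient}.

\begin{theorem}\label{thm:isometric}
Let $Y$ be reflexive and locally uniformly non-square. The following are equivalent:
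\begin{enumerate}
\item $Y$ has the MAP.
\item $X\pten Y$ is octahedral for every non-reflexive $L$-embedded space $X$.
\item $X\pten Y$ is octahedral for every separable $L$-embedded space $X$ with the Daugavet property.
\item $X\pten Y$ is octahedral for every non-reflexive $L$-embedded separable dual space $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sufficient}, (i) implies (ii), which contains (iii) and (iv). By Proposition~\ref{prop:space}, each of (iii) and (iv) gives $(O_\mu)$ for one of the two measures. So assume that $Y$ has $(O_\mu)$ and fails the MAP.

By (\ref{A2}), $Y^*$ fails the AP, and we fix sequences as in \eqref{eq:trace}. Every separable subspace of a reflexive space lies in a separable subspace which is the range of a contractive projection \cite{lin}. Let $R\subset Y^*$ be such a subspace containing all the $g_i$, let $Q$ be the projection, and let $J$ be the inclusion.

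Consider the pairs $\alpha=(E,n)$, where $E$ is a finite-dimensional subspace of $R\otimes Y$ and $n\ge2$, directed in the natural way. Lemma~\ref{lem:key}, with $T=J$ and $\eps=1/n$, gives $S_\alpha$, $S'_\alpha$ and $h_\alpha$. Then $S_\alpha\to J$ in the weak operator topology. Along a subnet, $S'_\alpha$ converges in that topology to a contraction $A_0\colon R\to Y^*$.

Apply Lemma~\ref{lem:fixed} to the nets $(QS_\alpha)$ and $(QS'_\alpha)$, with $A=QA_0$. We get $r_0\in S_R$ with $QA_0r_0=r_0$, and so $\|A_0r_0\|=1$. Choose $y_0,y_\alpha\in S_Y$ with $(A_0r_0)(y_0)=1$ and $h_\alpha(y_\alpha)=\|h_\alpha\|$. Then
\begin{align*}
\Big(1+\frac1n\Big)\big(\|y_0+y_\alpha\|+\|y_0-y_\alpha\|\big)
&\ge\sum_{\theta=\pm1}(S'_\alpha r_0+\theta h_\alpha)(y_0+\theta y_\alpha)\\
&\ge2(S'_\alpha r_0)(y_0)+2\Big(1-\frac1n\Big)\longrightarrow4.
\end{align*}
Thus $\|y_0\pm y_\alpha\|\to2$, contrary to the assumption on $Y$.
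\end{proof}

Some geometric assumption on $Y$ is needed here. For any $Y_0$, the space $X\pten(Y_0\oplus_1\mathbb R)=(X\pten Y_0)\oplus_1X$ is octahedral as soon as $X$ is. If we allow renormings, however, then no assumption on $Y$ is required, not even reflexivity. Detecting the AP of $Y^*$ by renorming $Y$ is an idea of Figiel and Johnson \cite{fj}, which also lies behind (\ref{A4}).

\begin{theorem}\label{thm:isomorphic}
For every Banach space $Y$ the following are equivalent:
\begin{enumerate}
\item $Y^*$ has the AP.
\item For every equivalent norm on $Y$ and every non-reflexive $L$-embedded space $X$ with the RNP, the norm of $X\pten Y$ is octahedral.
\end{enumerate}
If $Y^*$ has the RNP, then the words ``with the RNP'' may be deleted from \textup{(ii)}. Whenever \textup{(i)} fails, there are also an equivalent norm on $Y$ and a separable $L$-embedded space $X$ with the Daugavet property such that $X\pten Y$ is not octahedral.
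\end{theorem}

\begin{proof}
That (i) implies (ii) follows from (\ref{A4}) and Theorem~\ref{thm:sufficient}(ii). If $Y^*$ has both the AP and the RNP, then by (\ref{A2}) every equivalent norm on $Y$ has the MAP, and Theorem~\ref{thm:sufficient}(i) applies.

Suppose that $Y^*$ fails the AP, and let $\mu$ be either of the two measures. By Proposition~\ref{prop:space}, it remains to find an equivalent norm on $Y$ which fails $(O_\mu)$. Fix sequences as in \eqref{eq:trace}. Lemma~\ref{lem:lift} gives a separable reflexive space $R$, an injective operator $J\colon R\to Y^*$ and a bounded sequence $(r_i)$ with $Jr_i=g_i$. We renorm $R$ so that it is LUR.

For $n\ge2$, let $Y_n$ be $Y$ with the equivalent norm
\[
\|y\|_n=\max\Big\{\sup_{r\in B_R}|Jr(y)|,\ \frac{\|y\|}n\Big\}.
\]
The sets $J(B_R)$ and $\frac1nB_{Y^*}$ are convex and weak$^*$ compact, so the dual unit ball is the convex hull of their union:
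\begin{equation}\label{eq:ball}
B_{Y_n^*}=\{Jd+e: d\in R,\ e\in Y^*,\ \|d\|+n\|e\|\le1\}.
\end{equation}
Here and below, norms without a subscript are those of $R$ and the original ones of $Y$ and $Y^*$.

Assume that every $Y_n$ has $(O_\mu)$. For $\alpha=(E,n)$ as in the previous proof, apply Lemma~\ref{lem:key} to the contraction $J\colon R\to Y_n^*$ with $\eps=1/n$. We obtain contractions $S_\alpha,S'_\alpha\colon R\to Y_n^*$ and functionals $h_\alpha$. By \eqref{eq:ball}, both nets of operators are bounded in $L(R,Y^*)$. We pass to a universal subnet.

Let $r\in R$. By \eqref{eq:ball}, $S'_\alpha r=Jd_\alpha+e_\alpha$ with $\|d_\alpha\|\le\|r\|$ and $\|e_\alpha\|\le\|r\|/n$. As $R$ is reflexive, $S'_\alpha r$ converges weakly to $JAr$ for some $Ar\in R$ with $\|Ar\|\le\|r\|$. Since $J$ is injective, $A$ is well defined and linear. In the same way $S_\alpha r$ converges weakly, and its limit is $Jr$ by Lemma~\ref{lem:key}(i). So Lemma~\ref{lem:fixed} gives $r_0\in S_R$ with $Ar_0=r_0$.

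By Lemma~\ref{lem:key}(iii) and \eqref{eq:ball} we can write
\[
\frac n{n+1}(S'_\alpha r_0\pm h_\alpha)=Jd_\alpha^\pm+e_\alpha^\pm,\qquad\|d_\alpha^\pm\|+n\|e_\alpha^\pm\|\le1.
\]
Let $d^\pm\in B_R$ be the weak limits of $d_\alpha^\pm$. Adding the two equations and passing to the limit gives $2Jr_0=J(d^++d^-)$. By injectivity of $J$ and strict convexity of $R$, we get $d^+=d^-=r_0$. As $R$ is LUR, $d_\alpha^\pm\to r_0$ in norm, and hence $n\|e_\alpha^\pm\|\to0$. Subtracting the two equations now gives
\[
\frac{2n}{n+1}\|h_\alpha\|_{Y_n^*}\le\|d_\alpha^+-d_\alpha^-\|+n\|e_\alpha^+-e_\alpha^-\|\longrightarrow0.
\]
This contradicts $\|h_\alpha\|_{Y_n^*}\ge1-1/n$.
\end{proof}

It follows that the MAP of $Y$ in \cite[Theorem~4.3]{llr} can be replaced neither by the metric compact approximation property nor by the bounded approximation property.

\begin{corollary}\label{cor:examples}
Each of the following classes contains a space $Y$ such that $X\pten Y$ is not octahedral for some separable $L$-embedded space $X$ with the Daugavet property:
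\begin{enumerate}
\item the subspaces of $\ell_p$, for any given $2<p<\infty$;
\item the reflexive spaces with the metric compact approximation property;
\item the spaces with a Schauder basis and a separable dual.
\end{enumerate}
\end{corollary}

\begin{proof}
(i). Apply Theorem~\ref{thm:isometric} to a subspace of $\ell_p$ without the AP \cite[Theorem~2.d.6]{lt}.

(ii). Willis \cite{wil} constructed a separable reflexive space which has the compact approximation property and fails the AP. Such a space has the metric compact approximation property in every equivalent norm \cite{cj}. Choose an LUR norm and apply Theorem~\ref{thm:isometric}.

(iii). There is a space with a basis whose dual is separable and fails the AP \cite[Theorem~1.e.7]{lt}. Apply Theorem~\ref{thm:isomorphic} to it.
\end{proof}

\section{Projective tensor products of two $L$-embedded spaces}\label{sec:square}

Let $\mathcal K(R)$ be the kernel of the canonical map $R\pten R\to R\iten R$. It consists of the tensors annihilated by all the forms $w\otimes w'$ with $w,w'\in R^*$. If $k\in\mathcal K(R)$ and one of the operators $U_1,U_2$ defined on $R$ has finite rank, then $(U_1\otimes U_2)k=0$. So Proposition~\ref{prop:space}(\ref{X2}) gives
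\begin{equation}\label{eq:same}
(j_D\otimes j_{D'})k=(j_\Omega\otimes j_\Omega)k\qquad(k\in\mathcal K(R),\ D,D'\in\mathcal D).
\end{equation}
Our plan is to find a point of Fr\'echet differentiability inside $\mathcal K(R)$ and to transfer it by \eqref{eq:same}. The first lemma uses a familiar argument for Pitt's theorem; compare \cite{del}.

\begin{lemma}\label{lem:pitt}
Let $R$ be admissible.
\begin{enumerate}
\item Let $(\beta_n)$ be bilinear forms on $R\times R$ of norm at most one, and let $a,b\in B_R$ satisfy $\beta_n(a,b)\to1$. If $(u_n)$ and $(v_n)$ are weakly null, then $\beta_n(u_n,v_n)$, $\beta_n(a,v_n)$ and $\beta_n(u_n,b)$ all tend to zero.
\item Every bounded bilinear form on $R\times R$ is weakly continuous on $B_R\times B_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $u_n,v_n\in B_R$. Suppose only that $\beta_n(a,b)\to c$, and let $t>0$. We have
\[
\beta_n(a,b)+t^2\beta_n(u_n,v_n)=\frac12\sum_{\theta=\pm1}\beta_n(a+\theta tu_n,b+\theta tv_n),
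\]
and $\beta_n(a,b)+t\beta_n(a,v_n)=\beta_n(a,b+tv_n)$. The signs of the $v_n$ may be changed freely, so \eqref{eq:upper} gives
\begin{align*}
c+t^2\limsup_n|\beta_n(u_n,v_n)|&\le(1+t^3)^{2/3},\\
c+t\limsup_n|\beta_n(a,v_n)|&\le(1+t^3)^{1/3}.
\end{align*}
The second estimate holds for $\beta_n(u_n,b)$ as well. With $c=1$, letting $t\to0$ proves (i).

For (ii), let $\|\beta\|=1$. Use the first estimate with $\beta_n=\beta$, take the supremum over $a,b\in B_R$, and let $t\to0$. This gives $\beta(u_n,v_n)\to0$. Hence $\beta$ is weakly sequentially continuous, and $B_R$ is weakly metrisable.
\end{proof}

\begin{proposition}\label{prop:frechet}
There are a separable reflexive space $R$ and a norm one tensor $k\in\mathcal K(R)$ at which the norm of $R\pten R$ is Fr\'echet differentiable.
\end{proposition}

\begin{proof}
Take a space $E$ without the AP and sequences as in (\ref{A1}). Apply Lemma~\ref{lem:lift} to the sequence $x_1,x_1^*,x_2,x_2^*,\dots$ in $E\oplus E^*$. We get an admissible space $R_0$, an injective operator $J\colon R_0\to E\oplus E^*$, and $r_i,s_i\in B_{R_0}$ with $Jr_i=(x_i,0)$ and $Js_i=(0,x_i^*)$. Consider the symmetric tensor
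\[
k_0=\sum_i\lambda_i(r_i\otimes s_i+s_i\otimes r_i)\in R_0\pten R_0.
\]
It is not zero, since the form $((x,x^*),(y,y^*))\mapsto y^*(x)$ takes the value one at $(J\otimes J)k_0$. On the other hand, $\sum_i\lambda_ix^*(x_i)x_i^*=0$ for every $x^*\in E^*$. So $k_0$ is annihilated by $w\otimes w'$ whenever $w,w'$ lie in the range of $J^*$. This range is dense in $R_0^*$, and hence $k_0\in\mathcal K(R_0)$. Normalise $k_0$, and choose a form $\beta_0$ with $\|\beta_0\|=\beta_0(k_0)=1$.

The tensor $k_0$ is a limit of convex combinations of tensors $a\otimes b$ with $a,b\in B_{R_0}$. View these combinations as probability measures on the weakly compact set $B_{R_0}\times B_{R_0}$, and let $\nu$ be a cluster point of them. By Lemma~\ref{lem:pitt}(ii),
\[
\beta(k_0)=\int\beta(a,b)\,d\nu(a,b)\qquad\text{for every bounded bilinear form }\beta.
\]
As $k_0$ is symmetric, we may assume that $\nu$ is invariant under $(a,b)\mapsto(b,a)$. As $R_0$ is separable, its weak and norm Borel sets coincide. Let $\Sigma$ be the support of $\nu$ for the norm topology. Let $R$ be the closed linear span of the first coordinates of the points of $\Sigma$. By symmetry, $R$ is also the closed linear span of the second coordinates. Define
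\[
k=\int_\Sigma a\otimes b\,d\nu(a,b),
\]
a Bochner integral in $R\pten R$. From now on $\beta_0$ is restricted to $R\times R$. Then $\|k\|=\beta_0(k)=1$. Also $k\in\mathcal K(R)$, because functionals on $R$ extend to $R_0$.

Suppose that a form $\beta$ on $R\times R$ satisfies $\|\beta\|=\beta(k)=1$. Then $\beta=1$ on $\Sigma$, and the same holds for $\beta_0$. So, for $(a,b)\in\Sigma$, both $\beta(a,\cdot)$ and $\beta_0(a,\cdot)$ are support functionals at the unit vector $b$. They coincide because $R$ is smooth. These vectors $a$ span a dense subspace, and therefore $\beta=\beta_0$.

Now let $\|\beta_n\|\le1$ and $\beta_n(k)\to1$. By the previous paragraph, $\beta_n\to\beta_0$ weak$^*$. If the convergence is not in norm, then along a subsequence there are $c_n,d_n\in B_R$ and $\delta>0$ with
\begin{equation}\label{eq:apart}
|(\beta_n-\beta_0)(c_n,d_n)|\ge\delta.
\end{equation}
We may assume that $c_n=c+u_n$ and $d_n=d+v_n$, where $(u_n)$ and $(v_n)$ are weakly null. For every $(a,b)\in\Sigma$ we have $\beta_n(a,b)\to1$. By Lemma~\ref{lem:pitt}(i), the sequences $\beta_n(u_n,v_n)$, $\beta_n(a,v_n)$ and $\beta_n(u_n,b)$ tend to zero. By linearity and density, so do $\beta_n(c,v_n)$ and $\beta_n(u_n,d)$. Hence $\beta_n(c_n,d_n)\to\beta_0(c,d)$. By Lemma~\ref{lem:pitt}(ii), $\beta_0(c_n,d_n)$ has the same limit, which contradicts \eqref{eq:apart}. \v Smulyan's lemma completes the proof.
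\end{proof}

\begin{theorem}\label{thm:square}
There is a separable $L$-embedded space $X$ with the Daugavet property such that the norm of $X\pten X$ has a point of Fr\'echet differentiability. There is also a non-reflexive $L$-embedded separable dual space $X$ with the same conclusion. In neither case is $X\pten X$ octahedral.
\end{theorem}

\begin{proof}
Take $R$ and $k$ from Proposition~\ref{prop:frechet}, and let $\beta_0$ be the form which norms $k$. Let $X=X_\mu(R)$, for either measure, and put
\[
z=(j_\Omega\otimes j_\Omega)k,\qquad\widehat\beta_0(x,x')=\beta_0(\sigma x,\sigma x').
\]
Then $\|z\|=\|\widehat\beta_0\|=\widehat\beta_0(z)=1$.

Given $\eps>0$, choose $\delta>0$ such that every form on $R\times R$ of norm at most one which exceeds $1-\delta$ at $k$ lies within $\eps$ of $\beta_0$. Let $\beta$ be a form on $X\times X$ with $\|\beta\|\le1$ and $\beta(z)>1-\delta$. By \eqref{eq:same}, each form $(r,s)\mapsto\beta(j_Dr,j_{D'}s)$ takes the value $\beta(z)$ at $k$. Hence
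\[
|(\beta-\widehat\beta_0)(j_Dr,j_{D'}s)|=|\beta(j_Dr,j_{D'}s)-\beta_0(r,s)|\le\eps
\]
for all $r,s\in S_R$ and $D,D'\in\mathcal D$. By Proposition~\ref{prop:space}(\ref{X3}), $\|\beta-\widehat\beta_0\|\le\eps$. So the norm is Fr\'echet differentiable at $z$. The stated properties of $X$ come from Proposition~\ref{prop:space}.
\end{proof}

\begin{rem}
The Daugavet property implies octahedrality. So Corollary~\ref{cor:examples} and Theorem~\ref{thm:square} also show that the MAP cannot be omitted from the results of \cite{rz} and \cite[Theorem~4.2]{lr} on the Daugavet property of $X\pten Y$.

The weak operator Daugavet property implies the Daugavet property and is stable under projective tensor products \cite[Theorem~5.4]{mr}. Hence the first space in Theorem~\ref{thm:square} fails it, and the MAP cannot be omitted from \cite[Theorem~3.1]{djr} either. The first Daugavet space without the weak operator Daugavet property was found by Hamad \cite{ham1}.
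\end{rem}

Two questions are not settled here. We do not know whether the RNP of $X$ can be deleted from Theorem~\ref{thm:isomorphic}(ii) when $Y^*$ fails the RNP. Nor do we have a description, valid for an arbitrary fixed norm on $Y$, of the spaces which satisfy condition (ii) of Theorem~\ref{thm:isometric}.

\end{document}
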